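\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathbf{R}\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\edim}{\mathsf{edim}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Proj}{\mathsf{Proj}}
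\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathsf{b}}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Lten}{\otimes^{\mathbf{L}}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}

\title{Hereditary Tor-pairs over singular commutative noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all hereditary $\Tor$-pairs over a commutative noetherian ring each of whose localisations is a complete intersection or a Golod ring. The invariants are a function on the spectrum, bounded by depth, and an arbitrary subset of a disjoint union of projective spaces. The same invariants classify the hereditary cotorsion pairs cogenerated by pure-injective modules, and even all resolving classes closed under direct limits. No homological dimension is assumed to be finite. The result covers every ring of local codepth at most two, and this bound is optimal: an artinian ring of codepth three has $2^{2^{\aleph_0}}$ hereditary $\Tor$-pairs, and a hereditary cotorsion pair cogenerated by pure-injective modules which comes from no $\Tor$-pair. This answers a question of Herbera, Hrbek and Le Gros.
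\end{abstract}

\maketitle

\section{Introduction}

The $\Tor$-pairs over a ring form a set, and G\"obel and Trlifaj asked for a description of this set when the ring $R$ is commutative noetherian \cite[\S16.5]{GT12}. The problem is tied to the study of pure-injective modules. By character duality, each class in a $\Tor$-pair is the left $\Ext$-orthogonal of a class of pure-injective modules, and every such orthogonal is closed under direct limits.

Herbera, Hrbek and Le Gros \cite[Theorem 4.17]{HHLG24} solved the problem for hereditary pairs under a finiteness hypothesis. They proved that the hereditary $\Tor$-pairs generated by modules of finite flat dimension, and the hereditary cotorsion pairs cogenerated by pure-injective modules of finite injective dimension, both correspond to the functions $\phi\colon\Spec R\to\Zbb_{\geq0}$ with $\phi(\pp)\leq\depth R_\pp$. In \cite{HHLG26} they extended this to schemes, and showed that these functions account for all hereditary $\Tor$-pairs only in the regular case. They also left open whether every hereditary cotorsion pair cogenerated by pure-injective modules is induced by a $\Tor$-pair \cite[Remark 2.4]{HHLG24}.

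In this paper we remove the finiteness hypothesis for a large class of singular rings, and we show that it cannot be removed for all rings. Suppose that each $R_\pp$ is a complete intersection or a Golod ring; the second condition will in fact be weakened. Let $\XX$ be the disjoint union of one projective space $\mathbb{P}^{c-1}_{k(\pp)}$ for each complete intersection $R_\pp$ of codimension $c$, and one point for each remaining prime. Every $R$-module $M$ has a cohomological support $\V(M)\subseteq\XX$. In Theorem~\ref{T:main} we prove that the classes
\[
\Ccal(\phi,Z)=\{M\mid \depth M_\pp\geq\phi(\pp)\text{ for all }\pp,\text{ and }\V(M)\subseteq Z\},
\]
with $\phi$ as above and $Z\subseteq\XX$ arbitrary, are pairwise distinct and exhaust the resolving classes closed under direct limits. Moreover, $\Ccal(\phi,Z)$ and $\Ccal(\depth-\phi,\XX\setminus Z)$ form a hereditary $\Tor$-pair. The classification of \cite{HHLG24} is the slice $Z=\XX$. We need neither finite Krull dimension nor a presentation of $R$ as a quotient of a regular ring.

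In particular, all hereditary $\Tor$-pairs are classified, and the question above has a positive answer, when $\edim R_\pp-\depth R_\pp\leq2$ for all $\pp$. Theorem~\ref{T:wild} shows that the number $2$ is optimal. Over $k[x,y,z]/(x^2,xy,y^2,z^2)$ the question has a negative answer, and there are at least $2^{2^{\aleph_0}}$ hereditary $\Tor$-pairs. The same happens over an artinian Gorenstein ring.

Several earlier results have a similar shape. Over complete intersections, resolving subcategories of \emph{finitely generated} modules were classified by Dao and Takahashi \cite{DT15}, and preaisles of the bounded derived category by Takahashi \cite{Tak} and by Hrbek, Lank, Le Gros and Pavon \cite{HLLP26}. Stevenson \cite{Ste14a} classified the localising subcategories of the big singularity category of a local complete intersection by subsets of a union of projective spaces. Our criterion for $\Tor$-independence combines, for arbitrary modules, the support criterion of Avramov and Buchweitz \cite{AB00} and the depth formula of Huneke and Wiegand \cite{HW94}; see also \cite{CJ15}. We do not use these theorems, but we borrow the passage through the Koszul complex to an exterior algebra from \cite{AI10,BIK11}, and the pattern of the d\'evissage from \cite{Nee92}. On the Golod side, the use of trivial extensions comes from Avramov, Iyengar, Nasseh and Sather-Wagstaff \cite{AINS19}, and our Lemma~\ref{L:split} is a counterpart for large modules of the dominance of Golod rings, recently proved by Kobayashi and Mifune \cite{KM26}.

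Notation and facts on Koszul complexes are collected in \S\ref{s:background}. In \S\ref{s:prelim} we reduce the problem, over any commutative noetherian ring, to one about finite-dimensional DG algebras. The classification is proved in \S\ref{s:main}, and the counterexamples are constructed in \S\ref{s:wild}, which can be read independently.

\section{Background}\label{s:background}

Throughout, $R$ is a commutative noetherian ring, and modules need not be finitely generated. Complexes are graded cohomologically, and $\inf X=\inf\{i\mid H^i(X)\neq0\}$, with $\inf0=\infty$. DG algebras are strictly graded-commutative. We write $\D(A)$ for the derived category of a DG algebra $A$. Its subcategories $\D^{\geq n}(A)$, $\D^+(A)$ and $\Db(A)$ are defined by the vanishing of cohomology alone, and an object of $\Db(A)$ is called \emph{bounded}.

\subsection{Cotorsion pairs and $\Tor$-pairs}\label{ss:pairs}
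For a class $\Xcal$ of modules we put
\begin{align*}
\Xcal^\top&=\{M\mid\Tor^R_i(X,M)=0\text{ for all }X\in\Xcal,\ i>0\},\\
{}^\perp\Xcal&=\{M\mid\Ext_R^i(M,X)=0\text{ for all }X\in\Xcal,\ i>0\},
\end{align*}
and define $\Xcal^\perp$ dually. A \emph{hereditary $\Tor$-pair} $(\Ecal,\Ccal)^\top$ satisfies $\Ecal^\top=\Ccal$ and $\Ccal^\top=\Ecal$; every class $\Xcal^\top$ belongs to one. A \emph{hereditary cotorsion pair} $(\Ccal,\Wcal)$ satisfies $\Ccal={}^\perp\Wcal$ and $\Wcal=\Ccal^\perp$. It is cogenerated by pure-injective modules if $\Ccal={}^\perp\Xcal$ for a class $\Xcal$ of such modules. (Cosyzygies of pure-injective modules are pure-injective \cite[Lemma 6.20]{GT12}, so one may equally use $\Ext^1$ here.) A class is \emph{resolving} if it contains the projective modules and is closed under extensions and kernels of epimorphisms.

We have $\Xcal^\top={}^\perp\{\Hom_\Zbb(X,\mathbb{Q}/\Zbb)\mid X\in\Xcal\}$, and these character modules are pure-injective. If $\Xcal$ consists of pure-injective modules, then ${}^\perp\Xcal$ is resolving and closed under direct limits. See \cite[Lemmas 2.16 and 6.28]{GT12}.

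\subsection{The Koszul algebra}\label{ss:koszul}
Let $(R,\mm,k)$ be local. Put $e=\edim R$ and $d=\depth R$, and let $c=e-d$ be the \emph{codepth}. Let $K$ be the Koszul DG algebra on a minimal generating set of $\mm$; then $\inf K=-c$. Restriction $\rho\colon\D(K)\to\D(R)$ has the right adjoint
\[
\kappa X=\Hom_R(K,X)\cong\Sigma^{-e}K\otimes_RX.
\]
For each complex $X$, the number $\depth X=\inf\RHom_R(k,X)$ equals $\inf\kappa X$ \cite[Theorem 2.1]{FI03}. Associativity of the tensor product gives
\begin{equation}\label{eq:kappa}
\kappa X\Lten_K\kappa X'\cong\Sigma^{-e}\kappa(X\Lten_RX'),\qquad
\rho L\Lten_RX\cong\Sigma^e\rho(L\Lten_K\kappa X).
\end{equation}

Write $\widehat R=Q/I$ with $Q$ regular local of dimension $e$. Choose a DG algebra resolution $A$ of $\widehat R$ by finite free $Q$-modules with $A^0=Q$ \cite[Proposition 2.1.10]{Av98}. If $K^Q$ is the Koszul complex of $Q$, there are quasi-isomorphisms of DG algebras
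\[
K\longrightarrow K\otimes_R\widehat R\longleftarrow K^Q\otimes_QA\longrightarrow k\otimes_QA\longrightarrow B,
\]
where $B$ is the soft truncation of $k\otimes_QA$ to degrees $\geq-c$. So $B$ is a finite-dimensional DG $k$-algebra in non-positive degrees, $B^0=k$, and $B_+=B^{<0}$ is a nilpotent DG ideal. We identify $\D(K)$ with $\D(B)$. This respects cohomology, derived tensor products, and the objects $k$ and $K\cong B$. If $R$ is a complete intersection, we take for $A$ the Koszul complex on a minimal generating set of $I$. Then $B$ is the exterior algebra on $c$ generators of degree $-1$, with zero differential.

\subsection{Minimal resolutions}
Every $L\in\Db(B)$ has a \emph{minimal} semi-free resolution $F=B\otimes_kE$, built by adjoining generators one degree at a time from the top. Here $E$ is a graded vector space with $E^i=0$ for $i\gg0$, and $\partial F\subseteq B_+F$. Thus $E\cong k\Lten_BL$, and each $B\otimes_kE^{\geq m}$ is a DG submodule of $F$. We say that $L$ has \emph{finite flat dimension} if $E$ is bounded. For $X\in\Db(R)$ we have $k\Lten_B\kappa X\cong\Sigma^{-e}k\Lten_RX$. Hence $\kappa X$ has finite flat dimension if and only if $\Tor_i^R(k,X)=0$ for $i\gg0$.

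\subsection{Koszul-split rings}
The following condition is the only property of Golod rings that we use.

\begin{dfn}
A local ring $R$ is \emph{Koszul-split} if a shift of $k$ is a direct summand, in $\D(K)$, of the fibre of the augmentation $K\to k$. Equivalently, a shift of $k$ is a direct summand of $B_+$ in $\D(B)$.
\end{dfn}

Such a ring is not regular, as $B_+\neq0$.

\begin{ex}\label{E:golod}
The condition clearly holds if $K$ is quasi-isomorphic, as a DG algebra, to a trivial extension $C\ltimes W$, where $C$ is augmented to $k$ and acts through $k$ on a graded vector space $W\neq0$. If $R$ is Golod, then $K$ is quasi-isomorphic to $k\ltimes H^{<0}(K)$ by \cite[Theorem 2.3]{Av86}. So every non-regular Golod ring is Koszul-split. The same goes for the rings of \cite[5.3]{AINS19}: those for which the minimal $Q$-free resolution of $\widehat R$ is a DG algebra and $\Tor^Q(\widehat R,k)$ has the form $C\ltimes W$.
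\end{ex}

\section{Preliminary results}\label{s:prelim}

\subsection{Semi-localising classes}
Let $A$ be a DG algebra. We call a class $\Ucal\subseteq\D(A)$ \emph{semi-localising} if it contains $0$, is closed under isomorphisms, $\Sigma^{-1}$ and extensions, and contains the limit of each direct system of DG modules from $\Ucal$. Such a class is closed under direct sums, direct summands, and fibres of morphisms between its objects. The class $\D^{\geq n}(A)$ is an example. We write $\langle X\rangle$ for the smallest semi-localising class containing $X$.

Restriction of scalars, derived extension of scalars and derived tensor products commute with direct limits, as one sees using functorial semi-free resolutions. So preimages of semi-localising classes under these functors are semi-localising. In particular,
\begin{equation}\label{eq:tensor}
X\in\Ucal\ \text{ and }\ Y\in\langle A\rangle\quad\Longrightarrow\quad X\Lten_AY\in\Ucal.
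\end{equation}

\begin{lemma}\label{L:lift}
Let $\Ccal$ be a resolving class of $R$-modules closed under direct limits. There is a semi-localising class $\widehat\Ccal\subseteq\D^{\geq0}(R)$ such that a module lies in $\widehat\Ccal$ if and only if it lies in $\Ccal$.
\end{lemma}

\begin{proof}
For a complex $P$ put $C(P)=\Coker(P^{-1}\to P^0)$. Let $\widehat\Ccal$ consist of those $X\in\D^{\geq0}(R)$ for which $C(P)\in\Ccal$, where $P$ is a semi-projective resolution of $X$. The module $C(P)$ is determined by $X$ up to projective summands, and $\Ccal$ is closed under summands, so this is well defined. If $X$ is a module, we may take $C(P)=X$.

As $H^{-1}(P)=0$, the sequence $0\to C(\Sigma^{-1}P)\to P^0\to C(P)\to0$ is exact. This gives closure under $\Sigma^{-1}$. An exact sequence of complexes $0\to P'\to P\to P''\to0$ with $H^{-1}(P'')=0$ remains exact on applying $C$. This gives closure under extensions.

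Given a direct system in $\widehat\Ccal$, take functorial semi-projective resolutions and let $P''$ be their limit. It is a K-flat complex of flat modules in $\D^{\geq0}(R)$, and $C(P'')\in\Ccal$. Let $P\to P''$ be a surjective semi-projective resolution, with kernel $P'$. Then $P'$ is an acyclic K-flat complex of flat modules, so $\Tor_1^R(C(P'),-)=H^{-1}(P'\otimes_R-)=0$. The flat module $C(P')$ is a direct limit of free modules, so it lies in $\Ccal$. Hence $C(P)\in\Ccal$.
\end{proof}

\subsection{Localisation}
For $\pp\in\Spec R$, a subscript $\pp$ marks the objects of \S\ref{ss:koszul} formed over $R_\pp$. We abbreviate $\kappa_\pp(X_\pp)$ to $\kappa_\pp X$ and regard $\rho_\pp$ as a functor to $\D(R)$. A local-to-global principle for semi-Bousfield classes appears in \cite{HHLG26}; we need the following version.

\begin{lemma}\label{L:ltg}
Let $\Ucal\subseteq\D(R)$ be semi-localising and let $X\in\D(R)$. Then $X\in\Ucal$ if and only if $\rho_\pp\kappa_\pp X\in\Ucal$ for all $\pp\in\Spec R$.
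\end{lemma}

\begin{proof}
The complex $\Hom_{R_\pp}(K_\pp,R_\pp)$ is a bounded complex of flat $R$-modules in non-negative degrees, so it lies in $\langle R\rangle$. One implication now follows from \eqref{eq:tensor}.

For the converse, let $\Gamma_IX$ be the tensor product of $X$ with the extended \v{C}ech complex on generators of an ideal $I$. If $x_1,\dots,x_e$ are the generators defining $K_\pp$, then $\Gamma_\pp X_\pp$ is the direct limit of the Koszul cochain complexes of $X_\pp$ on $x_1^n,\dots,x_e^n$. By the octahedral axiom, each of these is an iterated extension of copies of $\rho_\pp\kappa_\pp X$. So $\Gamma_\pp X_\pp\in\Ucal$.

Suppose $X=\Gamma_0X\notin\Ucal$, and choose $I$ maximal with $\Gamma_IX\notin\Ucal$. Then $I\neq R$; let $\pp$ be a minimal prime over $I$. For $s\notin\pp$, the complex $(R\to R_s)\otimes_R\Gamma_IX\cong\Gamma_{I+(s)}X$ lies in $\Ucal$ by maximality. Take the direct limit as $s$ runs over the products of the finite subsets of $R\setminus\pp$. It shows that the fibre of $\Gamma_IX\to(\Gamma_IX)_\pp\cong\Gamma_\pp X_\pp$ lies in $\Ucal$. Hence $\Gamma_IX\in\Ucal$, a contradiction.
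\end{proof}

\subsection{DG modules over the Koszul algebra}
In this subsection $R$ is any local ring and $B$ is as in \S\ref{ss:koszul}. We begin with an Auslander--Buchsbaum formula.

\begin{lemma}\label{L:AB}
Let $L,L'\in\Db(B)$, with $L$ of finite flat dimension. Then $L\Lten_BL'$ is bounded and $\inf(L\Lten_BL')=\inf L+\inf L'+c$. In particular, $\inf(k\Lten_BL)=\inf L+c$.
\end{lemma}

\begin{proof}
We may assume that $L$ and $L'$ are non-zero. Let $F=B\otimes_kE$ be a minimal resolution of $L$, and put $b=\inf E$ and $a=\inf L'$. Boundedness follows from the finite filtration of $F$ by the submodules $B\otimes_kE^{\geq m}$. By truncating, assume that $L'$ vanishes in degrees below $a$. Then $F\otimes_BL'=E\otimes_kL'$ vanishes in degrees below $a+b$. Since $B_+$ annihilates $L'^a$, its cohomology in degree $a+b$ is $E^b\otimes_kH^a(L')\neq0$. So $\inf(L\Lten_BL')=b+\inf L'$. The case $L'=B$ gives $b=\inf L+c$.
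\end{proof}

\begin{lemma}\label{L:top}
Let $\Ucal\subseteq\D^{\geq0}(B)$ be semi-localising and contain a shift of $k$. Then $\Ucal\cap\Db(B)=\D^{\geq a}(B)\cap\Db(B)$ for some $a\geq0$.
\end{lemma}

\begin{proof}
Let $a$ be minimal with $\Sigma^{-a}k\in\Ucal$. An object of $\D(B)$ with cohomology in a single degree is a direct sum of copies of a shift of $k$. So, by truncation, $\Ucal$ contains all bounded objects of $\D^{\geq a}(B)$. Suppose that a bounded $L\in\Ucal$ has $\inf L<a$. After applying a power of $\Sigma^{-1}$, we have $\inf L=a-1$. The fibre of $L\to\tau^{\geq a}L$ lies in $\Ucal$ and is a non-zero sum of copies of $\Sigma^{1-a}k$. This contradicts the choice of $a$.
\end{proof}

\begin{lemma}\label{L:bottom}
Let $\Ucal\subseteq\D(B)$ be semi-localising, and let $L,L'\in\Db(B)$ have finite flat dimension. If $L\in\Ucal$ and $\inf L'\geq\inf L$, then $L'\in\Ucal$.
\end{lemma}

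\begin{proof}
We may assume $L\neq0$. Shifting $\Ucal$, $L$ and $L'$ together, we arrange that the minimal resolution $F=B\otimes_kE$ of $L$ has $\inf E=0$. By Lemma~\ref{L:AB}, the minimal resolution of $L'$ has generators in finitely many degrees, all non-negative. So $L'\in\langle B\rangle$, and it suffices to prove $B\in\Ucal$.

Put $F'=B\otimes_kE^{\geq1}$, $P=F/F'$ and $Y=\Sigma F'$. Then $P$ is a non-zero sum of copies of $B$, and $P,Y\in\langle B\rangle$. The differential of $F$ defines a morphism of DG modules $\delta\colon P\to Y$ with fibre $F$ and image in $B_+Y$. If $B_+^n=0$, then $\delta^{\otimes n}\colon P^{\otimes n}\to Y^{\otimes n}$ is zero, the tensor products being taken over $B$. This map is the composite of the morphisms $Y^{\otimes i}\otimes\delta\otimes P^{\otimes(n-1-i)}$. Their fibres $Y^{\otimes i}\otimes F\otimes P^{\otimes(n-1-i)}$ lie in $\Ucal$ by \eqref{eq:tensor}. By the octahedral axiom, the fibre $P^{\otimes n}\oplus\Sigma^{-1}Y^{\otimes n}$ of $\delta^{\otimes n}$ lies in $\Ucal$. Hence so does its summand $B$.
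\end{proof}

\begin{lemma}\label{L:split}
Suppose that $R$ is Koszul-split, and let $L\in\Db(B)$ have infinite flat dimension. There is a triangle $F'\to L\to F''\to\Sigma F'$ in which $F'$ is bounded of finite flat dimension and $F''$ has a shift of $k$ as a direct summand.
\end{lemma}

\begin{proof}
Let $\Sigma^jk\to B_+$ be a split monomorphism in $\D(B)$; necessarily $j\geq1$. Let $F=B\otimes_kE$ be a minimal resolution of $L$, and choose $m<\inf L$ with $E^m\neq0$. Put
\[
E'=E^{\geq m},\quad E''=E/E',\quad F'=B\otimes_kE',\quad F''=F/F',\quad i=m-j.
\]
Tensoring with $F'$ and $F$ gives compatible split monomorphisms $\Sigma^jE'\to B_+F'$ and $\Sigma^jE\to B_+F$ in $\D(B)$. A non-zero vector of $E^m$ therefore yields a morphism $g\colon\Sigma^{-i}k\to B_+F'$ such that the class $x=g(1)\in H^i(B_+F')$ has non-zero image in $H^i(B_+F)$.

The composite $\Sigma^{-i}k\to B_+F'\to F'\to F$ vanishes, because $i<\inf L$. So $\Sigma^{-i}k\to F'$ lifts to $\Sigma^{-1}F''$. This gives a morphism $h\colon\Sigma^{1-i}k\to F''$ such that the connecting map sends $y=h(1)\in H^{i-1}(F'')$ to the image of $x$ in $H^i(F')$.

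We claim that $y$ has non-zero image in $E''=F''/B_+F''$. Otherwise $y$ comes from some $y'\in H^{i-1}(B_+F'')$. Let $x'\in H^i(B_+F')$ be the image of $y'$ under the connecting map. Then $x$ and $x'$ have the same image in $H^i(F')$. The map $H^i(B_+F')\to H^i(F')$ is injective, since $E'$ vanishes in degree $i-1<m$. So $x=x'$, and $x$ maps to zero in $H^i(B_+F)$. This contradiction proves the claim.

Choose a linear form on $E''$ which does not vanish on the image of $y$. The composite $\Sigma^{1-i}k\to F''\to E''\to\Sigma^{1-i}k$ is a quasi-isomorphism, so $h$ splits.
\end{proof}

\section{The main classification}\label{s:main}

\subsection{Supports}
Let $R$ be local. We define a set $\XX_R$ and a subset $\V(L)\subseteq\XX_R$ for each $L\in\Db(B)$.

If $R$ is Koszul-split and not a complete intersection, let $\XX_R$ be a single point. Put $\V(L)=\varnothing$ if $L$ has finite flat dimension, and $\V(L)=\XX_R$ otherwise.

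Now let $R$ be a complete intersection, so that $B$ is the exterior algebra on generators $z_1,\dots,z_c$. Let $S=k[\chi_1,\dots,\chi_c]$, with $\chi_i$ of degree $2$ and zero differential, and put $\XX_R=\Proj S=\mathbb{P}_k^{c-1}$. This is empty if $R$ is regular. For $\xi\in\XX_R$, inverting the non-zero homogeneous elements of $S/\xi$ gives a graded field $G_\xi=\ell[t^{\pm1}]$, where $\ell$ is the residue field at $\xi$ and $t$ has degree $2$. Let $T_\xi=\ell[t]$ be its non-negative part. For $Y\in\D(S)$ put
\[
\supp Y=\{\xi\in\XX_R\mid G_\xi\Lten_SY\neq0\}.
\]
The K\"unneth formula over $G_\xi$ gives $\supp(Y\Lten_SY')=\supp Y\cap\supp Y'$. Also $\supp k=\varnothing$, and $\supp T_\xi=\supp G_\xi=\{\xi\}$, since $G_\xi/T_\xi$ is $S_+$-torsion.

We recall the form of the BGG correspondence that we need; compare \cite{AI10,BIK11}. Let $J$ be the DG $(S\otimes_kB)$-module $S\otimes_kB$ whose differential is multiplication by $\theta=\sum\chi_iz_i$. Consider the adjoint functors $\Phi=J\otimes_B-$ and $\Psi=\Hom_S(J,-)$ on DG modules. The functor $\Psi$ preserves quasi-isomorphisms and direct limits. As a complex, $\Psi Y$ is the Koszul complex computing $k\Lten_SY$, obtained by taking successive cones of maps $\chi_i\colon\Sigma^{-2}Y'\to Y'$. Taking such a cone does not change the infimum of an object of $\D^+(S)$. Hence
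\begin{equation}\label{eq:inf}
\inf\Psi Y=\inf(k\Lten_SY)=\inf Y\qquad\text{for }Y\in\D^+(S).
\end{equation}

We apply $\Phi$ only to DG modules $L$ which vanish in all sufficiently low degrees; each object of $\D^+(B)$ has such a representative. For these, $\Phi L=S\otimes_kL$ with differential $\partial_L+\theta$ computes $\RHom_B(k,L)$, and $\Phi$ preserves quasi-isomorphisms. The unit $L\to\Psi\Phi L$ is a quasi-isomorphism for $L=k$ by exactness of the Koszul complex. It is then one for all such $L$, by the finite filtration $B_+^nL$. If $Y$ vanishes in low degrees, the cone of the counit $\Phi\Psi Y\to Y$ is annihilated by $\Psi$, so it is zero by \eqref{eq:inf}. Thus
\begin{equation}\label{eq:bgg}
\Psi\Phi L\cong L,\qquad\Phi\Psi Y\cong Y,\qquad\inf\Phi L=\inf L.
\end{equation}
We define $\V(L)=\supp\Phi L$. For an $R$-module $M$, the set $\V(\kappa M)$ is therefore the support of $\RHom_R(k,M)$ as a DG $S$-module.

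In both cases $\V$ is invariant under shifts and takes bounded direct sums to unions. The support of one term of a triangle is contained in the union of the supports of the other two.

\begin{lemma}\label{L:S}
Let $\Ucal\subseteq\D^{\geq0}(S)$ be a non-zero semi-localising class. Put $a=\min\{\inf Y\mid Y\in\Ucal\}$ and $Z=\bigcup_{Y\in\Ucal}\supp Y$. Then
\[
\Ucal=\{Y\in\D^{\geq a}(S)\mid\supp Y\subseteq Z\}.
\]
\end{lemma}

\begin{proof}
A graded $S$-module $N$ concentrated in non-negative degrees has a finite graded free resolution whose $i$th term $P_i$ is generated in degrees $\geq2i$. Each $\Sigma^iP_i$ lies in $\langle S\rangle$, so $N\in\langle S\rangle$. By \eqref{eq:tensor}, both $\Ucal$ and $\D^{\geq a}(S)$ are closed under $N\Lten_S-$.

\emph{Step 1.} Take $Y\in\Ucal$ with $\inf Y=a$. Then $k\Lten_SY\in\Ucal$ is a sum of shifts of $k$, so $\Sigma^{-a}k\in\Ucal$ by \eqref{eq:inf}. By extensions and direct limits, $\Ucal$ contains every $S_+$-torsion graded module concentrated in degrees $\geq a$.

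\emph{Step 2.} Let $Y\in\D^{\geq a}(S)$ and $\xi\in\XX_R$. Since $T_\xi=\ell[t]$ has graded global dimension one, $T_\xi\Lten_SY$ is isomorphic to its cohomology, a graded $T_\xi$-module in degrees $\geq a$. A torsion-free graded $T_\xi$-module which is bounded below is free. So this cohomology is the direct sum of a torsion module, which lies in $\Ucal$ by Step 1, and of modules $\Sigma^{-n}T_\xi$ with $n\geq a$. Summands of the second kind occur if and only if $\xi\in\supp Y$.

Applying this to objects of $\Ucal$, we find for each $\xi\in Z$ that $\Sigma^{-n}T_\xi\in\Ucal$ for some $n$, hence for all large $n$. Descending induction along the exact sequences
\[
0\to\Sigma^{-n-2}T_\xi\xrightarrow{\ t\ }\Sigma^{-n}T_\xi\to\Sigma^{-n}\ell\to0
\]
gives $\Sigma^{-n}T_\xi\in\Ucal$ for all $n\geq a$.

\emph{Step 3.} Let $Y\in\D^{\geq a}(S)$ satisfy $\supp Y\subseteq Z$. By Steps 1 and 2, $\Ucal$ contains $k\Lten_SY$, and $T_\xi\Lten_SY$ for every $\xi\in\XX_R$. Suppose $Y\notin\Ucal$. As $S$ is a noetherian domain, there is a homogeneous prime $\xi$ maximal with $(S/\xi)\Lten_SY\notin\Ucal$, and $\xi\neq S_+$. Consider the exact sequence
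\[
0\to S/\xi\to T_\xi\to N\to0.
\]
The module $N$ lies in non-negative degrees and is torsion over $S/\xi$. So each finitely generated graded submodule of $N$ has a finite filtration with factors $\Sigma^{-j}(S/\eta)$, where $j\geq0$ and $\eta\supsetneq\xi$ is a homogeneous prime. By maximality and closure under direct limits, $N\Lten_SY\in\Ucal$. Thus $(S/\xi)\Lten_SY$ is the fibre of a morphism in $\Ucal$, a contradiction.
\end{proof}

\subsection{The local classification}
The next proposition contains all the local information we need.

\begin{prop}\label{P:local}
Let $R$ be a local ring which is a complete intersection or is Koszul-split, and let $L,L'\in\Db(B)$.
\begin{enumerate}
\item If $\Ucal\subseteq\D^{\geq0}(B)$ is semi-localising and contains $\Sigma^{-e}B$, there are an integer $0\leq a\leq d$ and a subset $Z\subseteq\XX_R$ such that the bounded objects of $\Ucal$ are precisely the $L\in\Db(B)$ with $\inf L\geq a$ and $\V(L)\subseteq Z$.
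\item $\V(L)=\varnothing$ if and only if $L$ has finite flat dimension.
\item $L\Lten_BL'$ is bounded if and only if $\V(L)\cap\V(L')=\varnothing$. In this case $\inf(L\Lten_BL')=\inf L+\inf L'+c$.
\item For each $\xi\in\XX_R$ there is $L_\xi\in\Db(B)$ with $\V(\kappa\rho L_\xi)=\{\xi\}$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) the bound $a\leq d$ will be automatic, because $\inf\Sigma^{-e}B=d$.

Suppose first that $R$ is Koszul-split and not a complete intersection. Then (2) holds by definition, and (4) holds with $L_\xi=k$, as $R$ is not regular.

For (1), if all bounded objects of $\Ucal$ have finite flat dimension, Lemma~\ref{L:bottom} gives the claim with $Z=\varnothing$. Otherwise apply Lemma~\ref{L:split} to an $L\in\Ucal$ of infinite flat dimension. For large $n$ we have $\Sigma^{1-n}F'\in\langle\Sigma^{-e}B\rangle\subseteq\Ucal$, hence $\Sigma^{-n}F''\in\Ucal$. So $\Ucal$ contains a shift of $k$, and Lemma~\ref{L:top} gives the claim with $Z=\XX_R$.

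For (3), in view of Lemma~\ref{L:AB} we may assume that both $L$ and $L'$ have infinite flat dimension. Take the triangle of Lemma~\ref{L:split}. If $L\Lten_BL'$ were bounded, then so would be $F''\Lten_BL'$, and hence $k\Lten_BL'$. This is not the case.

\smallskip
Now suppose that $R$ is a complete intersection.

(1) The class $\Ucal'=\{Y\in\D^{\geq0}(S)\mid\Psi Y\in\Ucal\}$ is semi-localising. By \eqref{eq:bgg}, a bounded $L$ lies in $\Ucal$ if and only if $\Phi L\in\Ucal'$. In particular $\Ucal'\neq0$, and Lemma~\ref{L:S} applies.

(2) We have $\Phi B=J\cong\Sigma^ck$, so $\V(B)=\varnothing$. Hence $\V(L)=\varnothing$ when $L$ has finite flat dimension. Conversely, let $\V(L)=\varnothing$. Applying (1) to $\Ucal=\langle\Sigma^{-e}B\rangle$, we see that a shift of $L$ lies in this class. The functor $k\Lten_B-$ maps the class into $\D^{\geq e}(B)$, so $k\Lten_BL$ is bounded.

(3) Represent $L$ and $L'$ by DG modules with finitely many non-zero components. Let $L''$ be $L\otimes_kL'$, with $z_i$ acting as $z_i\otimes1-1\otimes z_i$. These elements generate an exterior subalgebra over which $B\otimes_kB$ is free, and they generate the kernel of the multiplication $B\otimes_kB\to B$. Therefore
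\[
L\Lten_BL'\cong B\Lten_{B\otimes_kB}(L\otimes_kL')\cong k\Lten_BL''.
\]
Comparing differentials gives $\Phi L''\cong\Phi L\otimes_S\sigma^*\Phi L'$, where $\sigma$ is the automorphism $\chi_i\mapsto-\chi_i$ of $S$. The filtration $B_+^nL$ shows that $\Phi L$ is K-flat over $S$, and $\sigma$ fixes every homogeneous prime. Hence $\V(L'')=\V(L)\cap\V(L')$. Moreover $\inf L''=\inf L+\inf L'$. Now apply (2) and Lemma~\ref{L:AB} to $L''$.

(4) We first show that $\V(\kappa k)=\XX_R$. Since $H^i(\kappa k)$ has dimension $\binom ei$ and $\Phi k=S$, the object $\Phi\kappa k$ is an iterated extension of $\binom ei$ copies of $\Sigma^{-i}S$ for $0\leq i\leq e$. Its cohomology is $\Ext_R(k,k)$, which has Hilbert series $(1+t)^e/(1-t^2)^c$ by \cite[Theorem 6]{Tat57}. This is the sum of the Hilbert series of the factors, so all connecting maps vanish on cohomology. Hence the cohomology of $\Phi\kappa k$ is a non-zero free $S$-module, and the support is all of $\XX_R$.

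Put $L_\xi=\Psi T_\xi$. It is bounded, because some $\chi_i$ acts on $T_\xi$ as a non-zero scalar multiple of $t$. By \eqref{eq:bgg}, $\V(L_\xi)=\{\xi\}$. If $y_1,\dots,y_e$ are the exterior generators of $K$, then $K\otimes_RK$ is the exterior algebra over $K$ on the cycles $y_j\otimes1-1\otimes y_j$. The powers of the ideal generated by these cycles give a finite bimodule filtration whose factors are sums of shifts of $K$. Hence $K\otimes_R\rho L_\xi$ is an iterated extension of shifts of $L_\xi$, and $\V(\kappa\rho L_\xi)\subseteq\{\xi\}$. On the other hand, $L_\xi\Lten_B\kappa k$ is unbounded by (3), so $\rho L_\xi\Lten_Rk$ is unbounded by \eqref{eq:kappa}. Thus $\V(\kappa\rho L_\xi)\neq\varnothing$ by (2).
\end{proof}

\subsection{The global classification}
In this subsection, unless stated otherwise, each $R_\pp$ is a complete intersection or is Koszul-split. Make the choices of \S\ref{ss:koszul} once for each $\pp$. For $X\in\Db(R)$ put
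\[
\XX=\coprod_{\pp\in\Spec R}\XX_{R_\pp},\qquad\V(X)=\coprod_{\pp\in\Spec R}\V(\kappa_\pp X)\subseteq\XX.
\]
As in \cite{HHLG24}, $\depth$ also denotes the function $\pp\mapsto\depth(\pp)=\depth R_\pp$.

\begin{prop}\label{P:tor}
Let $M$ and $N$ be $R$-modules. Then $\Tor_i^R(M,N)=0$ for all $i>0$ if and only if $\V(M)\cap\V(N)=\varnothing$ and
\[
\depth M_\pp+\depth N_\pp\geq\depth(\pp)\qquad\text{for all }\pp\in\Spec R.
\]
\end{prop}

\begin{proof}
The vanishing means that $M\Lten_RN\in\D^{\geq0}(R)$. By Lemma~\ref{L:ltg} and \eqref{eq:kappa}, it is equivalent to $\inf(\kappa_\pp M\Lten_{B_\pp}\kappa_\pp N)\geq e_\pp$ for all $\pp$. These tensor products are bounded above. So Proposition~\ref{P:local}(3) and the equality $e_\pp-c_\pp=\depth(\pp)$ give the statement.
\end{proof}

The two invariants can be prescribed independently, at one prime at a time. For $X\in\Db(R)$ write $\delta_X(\qq)=\min\{\depth X_\qq,\depth(\qq)\}$.

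\begin{lemma}\label{L:test}
\begin{enumerate}
\item For $\pp\in\Spec R$ and $0\leq a\leq\depth(\pp)$ there is a module $M=M_{\pp,a}$ with $\V(M)=\varnothing$, $\delta_M(\pp)=a$, and $\delta_M(\qq)=\depth(\qq)$ for $\qq\neq\pp$.
\item For $\xi\in\XX$ there is a module $M=M_\xi$ with $\V(M)=\{\xi\}$ and $\delta_M=\depth$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find bounded complexes $X\in\D^{\geq0}(R)$ with these properties. Indeed, let $P$ be a projective resolution of $X$ with $P^i=0$ for $i\gg0$, and let $P'$ be the subcomplex of terms of degree $\geq1$. Then $P/P'$ resolves a module $M$. Each $\kappa_\qq P'$ has finite flat dimension and infimum at least $\depth(\qq)+1$. The triangle $P'\to X\to M\to\Sigma P'$ now gives $\V(M)=\V(X)$ and $\delta_M=\delta_X$.

Let $X=\rho_\pp L$ with $L\in\Db(B_\pp)$. Its cohomology consists of $k(\pp)$-vector spaces, so $\depth X_\pp=\inf L$. Moreover $\kappa_\qq X=0$ for $\qq\neq\pp$. To see this, note that $X_\qq=0$ if $\pp\not\subseteq\qq$, while for $\pp\subsetneq\qq$ an element of $\qq\setminus\pp$ acts invertibly on $X_\qq$. For (1), take for $L$ the shift of $B_\pp$ with infimum $a$. Then $X$ is perfect over $R_\pp$, so $\V(X)=\varnothing$. For (2), with $\xi\in\XX_{R_\pp}$, take a shift of the object $L_\xi$ of Proposition~\ref{P:local}(4) with infimum at least $\depth(\pp)$.
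\end{proof}

We can now prove the classification.

\begin{theorem}\label{T:main}
Let $R$ be a commutative noetherian ring such that, for each prime $\pp$, the ring $R_\pp$ is a complete intersection or is Koszul-split (for example, Golod). The following collections are in bijection.
\begin{itemize}
\item[(i)] Hereditary $\Tor$-pairs $(\Ecal,\Ccal)^\top$.
\item[(ii)] Hereditary cotorsion pairs $(\Ccal,\Wcal)$ cogenerated by pure-injective modules.
\item[(iii)] Resolving classes $\Ccal$ of $R$-modules closed under direct limits.
\item[(iv)] Pairs $(\phi,Z)$, where $\phi\colon\Spec R\to\Zbb_{\geq0}$ satisfies $\phi\leq\depth$ and $Z$ is a subset of $\XX$.
\end{itemize}
The classes $\Ccal$ occurring in {\rm(i)}, {\rm(ii)} and {\rm(iii)} are the same. The remaining assignments are these.

{\rm(iv)}$\to${\rm(i)}: $\Ccal=\Ccal(\phi,Z)$ and $\Ecal=\Ccal(\depth-\phi,\XX\setminus Z)$, where
\[
\Ccal(\phi,Z)=\{M\mid\depth M_\pp\geq\phi(\pp)\text{ for all }\pp\in\Spec R,\ \V(M)\subseteq Z\}.
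\]

{\rm(iii)}$\to${\rm(iv)}: $\phi(\pp)=\min\{\depth M_\pp\mid M\in\Ccal\}$ and $Z=\bigcup_{M\in\Ccal}\V(M)$.
\end{theorem}

\begin{proof}
By \S\ref{ss:pairs}, each class in (i) occurs in (ii), and each class in (ii) occurs in (iii).

Let $\Ccal$ be as in (iii), and take $\widehat\Ccal$ from Lemma~\ref{L:lift}. For each $\pp$, the class $\Ucal_\pp=\{L\in\D(B_\pp)\mid\rho_\pp L\in\widehat\Ccal\}$ is semi-localising and contained in $\D^{\geq0}(B_\pp)$. By Lemma~\ref{L:ltg}, a module $M$ lies in $\Ccal$ if and only if $\kappa_\pp M\in\Ucal_\pp$ for all $\pp$. In particular, $\Ucal_\pp$ contains $\kappa_\pp R\cong\Sigma^{-e_\pp}B_\pp$. Proposition~\ref{P:local}(1) provides an integer $0\leq\phi(\pp)\leq\depth(\pp)$ and a subset $Z_\pp\subseteq\XX_{R_\pp}$ describing the bounded objects of $\Ucal_\pp$. Hence $\Ccal=\Ccal(\phi,\coprod_\pp Z_\pp)$.

Next let $(\phi,Z)$ be any pair as in (iv). The class $\Ccal(\phi,Z)$ contains $R$, the modules $M_{\pp,\phi(\pp)}$, and the modules $M_\xi$ for $\xi\in Z$. So the formulas in (iii)$\to$(iv) recover $\phi$ and $Z$ from it. By Proposition~\ref{P:tor},
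\[
\Ccal(\depth-\phi,\XX\setminus Z)\subseteq\Ccal(\phi,Z)^\top.
\]
Conversely, let $N\in\Ccal(\phi,Z)^\top$. Proposition~\ref{P:tor} applied to $N$ and $M_{\pp,\phi(\pp)}$ gives $\depth N_\pp\geq\depth(\pp)-\phi(\pp)$. Applied to $N$ and $M_\xi$, it gives $\xi\notin\V(N)$ for $\xi\in Z$. So the inclusion is an equality. Replacing $(\phi,Z)$ by $(\depth-\phi,\XX\setminus Z)$, we conclude that the two classes form a hereditary $\Tor$-pair.
\end{proof}

\begin{cor}\label{C:two}
The conclusion of Theorem~\ref{T:main} holds if $R$ is locally a complete intersection, and also if $\edim R_\pp-\depth R_\pp\leq2$ for all $\pp\in\Spec R$.
\end{cor}

\begin{proof}
By a theorem of Scheja, a local ring of codepth at most two is a complete intersection or is Golod; see \cite[\S5.3]{Av98}. Now use Example~\ref{E:golod}.
\end{proof}

\begin{rmk}
If $R$ is locally a hypersurface or, more generally, locally Golod, then $\XX$ is the singular locus of $R$. The set $\V(M)$ then consists of the primes $\pp$ with $\Tor_i^{R_\pp}(k(\pp),M_\pp)\neq0$ for infinitely many $i$. If $R$ is regular, then $\XX=\varnothing$, and we recover the classification and the symmetry $\phi\mapsto\depth-\phi$ of \cite[\S5]{HHLG24}.
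\end{rmk}

\begin{rmk}
Over an \emph{arbitrary} commutative noetherian ring, the proof shows the following. Let $\Ccal$ be resolving and closed under direct limits, and suppose that it contains a syzygy of $k(\pp)$ for each $\pp$. Then $\Ccal=\{M\mid\depth M_\pp\geq\phi(\pp)\text{ for all }\pp\}$ for some $\phi\leq\depth$. Indeed, each $\Ucal_\pp$ contains a shift of $k(\pp)$, and Lemma~\ref{L:top} needs no hypothesis on the ring. This applies to ${}^\perp N$ when $N$ is pure-injective of finite injective dimension. Taking intersections, we obtain another proof of the description of these classes in \cite[Theorem 4.17]{HHLG24}.
\end{rmk}

\section{The case of codepth three}\label{s:wild}

We now show that Theorem~\ref{T:main} does not extend to all commutative noetherian rings. Stevenson \cite{Ste14b} found a cohomological Bousfield class which is not homological over a non-noetherian von Neumann regular ring. Our plan is to reproduce this phenomenon over an artinian ring, by encoding modules over a free algebra. The modules $W_v$ below and the use of tail equivalence are modelled on Chen's modules over Leavitt algebras \cite{Che15}.

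Let $k$ be any field and $D_0=k[x_0,x_1]/(x_0,x_1)^2$. Let $D$ be a commutative noetherian ring with ring homomorphisms $D_0\to D\to D_0$ whose composite is the identity; the main example is $D=D_0$. In this section
\[
R=D[z]/(z^2).
\]
Regard $\omega=\Hom_k(D_0,k)$ as a $D$-module. It has a basis $e_0,e_1,s$ with $x_ie_j=\delta_{ij}s$ and $x_is=0$. Let $\Pi=k\langle a_0,a_1\rangle$ be the free algebra, and let $W$ be a left $\Pi$-module. Since $x_ix_j=0$, the formulas
\[
z(r\otimes\lambda)=\sum_jx_jr\otimes\lambda a_j,\qquad z(u\otimes w)=\sum_jx_ju\otimes a_jw
\]
make $P=D\otimes_k\Pi$ and $N(W)=\omega\otimes_kW$ into $R$-modules. Left multiplication by $a_j$ on $\Pi$ defines an $R$-linear endomorphism $\alpha_j$ of $P$.

\begin{lemma}\label{L:encode}
For each $i>0$ there is an isomorphism $\Tor_i^R(P,N(W))\cong W$ under which $\alpha_j$ acts as $(-1)^ia_j$.
\end{lemma}

\begin{proof}
As $P$ is free over $D$, it has a free $R$-resolution with all terms $R\otimes_DP$ and differentials $\partial_i=z\otimes1+(-1)^i\,1\otimes z$. Tensoring with $N(W)$ gives a complex with all terms $\omega\otimes_k\Pi\otimes_kW$. Its differential $\partial_i$ vanishes on $s\otimes\Pi\otimes W$, and
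\[
\partial_i(e_j\otimes\lambda\otimes w)=s\otimes\bigl(\lambda\otimes a_jw+(-1)^i\lambda a_j\otimes w\bigr).
\]
Up to sign, the resulting map $(\Pi\otimes_kW)^2\to\Pi\otimes_kW$ is the standard free resolution of $W$ with the action of each $a_j$ multiplied by $(-1)^{i+1}$. In particular it is injective. So for $i>0$ the kernel of $\partial_i$ is $s\otimes\Pi\otimes W$, and its quotient by the image of $\partial_{i+1}$ is $W$, with $\alpha_j$ acting as $(-1)^ia_j$.
\end{proof}

Let $\Delta=\{0,1\}^{\Zbb_{\geq0}}$ be the Cantor set, and let $A$ be the algebra of locally constant functions $\Delta\to k$. It is von Neumann regular. Its maximal ideals are $\mm_v=\{f\mid f(v)=0\}$ for $v\in\Delta$, and localisation at $\mm_v$ coincides with reduction modulo $\mm_v$. Let $p_{n,j}\in A$ be the characteristic function of $\{u\mid u_n=j\}$.

Let $\mathbf W$ be the free $A$-module on $w_0,w_1,\dots$, with the $A$-linear action of $\Pi$ given by $a_jw_m=p_{m,j}w_{m+1}$. Put $W_v=\mathbf W/\mm_v\mathbf W$. In $W_v$ we have $a_jw_m=w_{m+1}$ if $j=v_m$, and $a_jw_m=0$ otherwise. Define an $A\otimes_kR$-module
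\[
\mathbf P=\varinjlim\bigl(A\otimes_kP\to A\otimes_kP\to\cdots\bigr),
\]
where the map leaving stage $n\geq0$ is $\sum_jp_{n,j}\otimes\alpha_j$. Then $P_u=\mathbf P/\mm_u\mathbf P$ is the direct limit of copies of $P$ along $\alpha_{u_0},\alpha_{u_1},\dots$. By Lemma~\ref{L:encode}, for $i>0$ there is an isomorphism of $A$-modules
\begin{equation}\label{eq:limit}
\Tor_i^R(\mathbf P,N(W))\cong\varinjlim\bigl(A\otimes_kW\to A\otimes_kW\to\cdots\bigr),
\end{equation}
where the map leaving stage $n$ is $(-1)^i\sum_jp_{n,j}\otimes a_j$, and $A$ acts on the first factor.

\begin{theorem}\label{T:wild}
Let $R=D[z]/(z^2)$ be as above.
\begin{enumerate}
\item There are at least $2^{2^{\aleph_0}}$ hereditary $\Tor$-pairs over $R$.
\item There is a pure-injective $R$-module $Y$ such that ${}^\perp Y$ is not a class in any $\Tor$-pair. So the hereditary cotorsion pair $({}^\perp Y,({}^\perp Y)^\perp)$ is cogenerated by pure-injective modules but is not induced by a $\Tor$-pair.
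\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $u\sim v$ if there are $n,m\geq0$ with $u_{n+r}=v_{m+r}$ for all $r\geq0$. This equivalence relation on $\Delta$ has countable classes, so there are $2^{\aleph_0}$ classes. For $i>0$, the module $\Tor_i^R(P_u,N(W_v))$ is the direct limit of copies of $W_v$ along $\pm a_{u_0},\pm a_{u_1},\dots$. It is non-zero if and only if some $w_m$ at some stage $n$ is never sent to zero, that is, if and only if $u\sim v$. Hence, if $\Delta'\subseteq\Delta$ is a union of classes, then $\{P_u\mid u\in\Delta'\}^\top$ contains $N(W_v)$ exactly when $v\notin\Delta'$. Distinct sets $\Delta'$ thus give distinct hereditary $\Tor$-pairs.

(2) Let $I$ be the injective envelope of the $A$-module $A$, and put $Y=\Hom_A(\mathbf P,I)$. The functor $\Hom_R(-,Y)\cong\Hom_A(-\otimes_R\mathbf P,I)$ is exact on pure-exact sequences, so $Y$ is pure-injective. For every $R$-module $M$,
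\begin{equation}\label{eq:ext}
\Ext^i_R(M,Y)\cong\Hom_A(\Tor_i^R(\mathbf P,M),I).
\end{equation}

We claim that $N(W_v)\in{}^\perp Y$ for every $v\in\Delta$. The $A$-module \eqref{eq:limit} for $W=W_v$ is generated by the images of the elements $1\otimes w_m$ at the various stages $n$. After $t$ steps such an element becomes $\pm q_t\otimes w_{m+t}$, where $q_t$ is the characteristic function of
\[
\Delta_t=\{u\mid u_{n+r}=v_{m+r}\text{ for }0\leq r<t\}.
\]
These compact sets decrease to a finite set $\Delta_\infty$. If $f\in A$ vanishes on $\Delta_\infty$, then it vanishes on a neighbourhood of $\Delta_\infty$, hence on some $\Delta_t$. So our generator is annihilated by the ideal $\mathfrak a$ of functions vanishing on $\Delta_\infty$. Since $\Delta$ has no isolated points, $\mathfrak a$ annihilates no non-zero element of $A$. As $A$ is essential in $I$, it annihilates no non-zero element of $I$. The claim follows from \eqref{eq:ext}.

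On the other hand, $N(\mathbf W)\notin{}^\perp Y$. Take $W=\mathbf W$ and $i=2$ in \eqref{eq:limit}. Define $\epsilon_n\colon A\otimes_k\mathbf W\to A$ by sending $f\otimes gw_m$ to $fg$ if $m=n$, and to $0$ otherwise. These maps are $A$-linear and surjective. They are compatible with the direct system, because $\sum_jp_{n,j}^2=1$. So $\Tor_2^R(\mathbf P,N(\mathbf W))$ maps onto $A$, and $\Ext_R^2(N(\mathbf W),Y)\neq0$ by \eqref{eq:ext}.

Finally, suppose that ${}^\perp Y=\{M\mid\Tor_1^R(X,M)=0\text{ for all }X\in\Xcal\}$ for some class $\Xcal$. For $X\in\Xcal$, the action of $A$ on $\mathbf W$ makes $\Tor_1^R(X,N(\mathbf W))$ an $A$-module. Its localisation at $\mm_v$ is $\Tor_1^R(X,N(W_v))$, which is zero for every $v$ by the claim. So $\Tor_1^R(X,N(\mathbf W))=0$, and $N(\mathbf W)\in{}^\perp Y$. This is a contradiction.
\end{proof}

\begin{ex}
For $D=D_0$ we obtain $R=k[x_0,x_1,z]/(x_0^2,x_0x_1,x_1^2,z^2)$, of length six and codepth three. So the bound in Corollary~\ref{C:two} is optimal. Taking $D=D_0[[t_1,\dots,t_n]]$ gives examples of codepth three in every Krull dimension. For $D=D_0\ltimes\omega$, the ring $R$ is artinian Gorenstein of length twelve. So ``complete intersection'' cannot be weakened to ``Gorenstein'' in Theorem~\ref{T:main}.
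\end{ex}

\begin{rmk}
A finite or countable ring has at most $2^{2^{\aleph_0}}$ $\Tor$-pairs \cite[Corollary 6.24]{GT12}. By Theorem~\ref{T:wild} this bound is attained, already by hereditary pairs over a commutative ring with $64$ elements. Over such a ring, the hereditary $\Tor$-pairs cannot be parametrised by subsets of, and integer-valued functions on, any countable set. This excludes the spectrum, and also the points of any scheme of finite type over the residue field. In contrast, a countable ring covered by Theorem~\ref{T:main} has countable $\XX$, and so at most $2^{\aleph_0}$ hereditary $\Tor$-pairs.

We have not determined exactly which rings satisfy the equivalence of (i), (ii) and (iii) in Theorem~\ref{T:main}. For instance, we do not know whether it holds for the Gorenstein rings of codepth three which are not complete intersections.
\end{rmk}

\end{document}
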